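\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ep}{\varepsilon}
\newcommand{\nt}{\mathfrak n}
\newcommand{\ot}{\mathfrak o}
\newcommand{\pt}{\mathfrak p}
\newcommand{\Ou}{\mathcal O}
\newcommand{\Tu}{\mathcal T}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Zp}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q}
\newcommand{\hgt}{\operatorname{ht}}

\title{Coadjoint orbits and representation growth\\ for unipotent arithmetic groups in classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a maximal unipotent subgroup of a classical Chevalley group of rank at least~$3$, and let $\Ou$ be the ring of integers of a number field. Up to twisting by linear characters, $N(\Ou)$ has finitely many irreducible complex representations of each dimension. Their number grows polynomially, but the degree of growth was known only in a few cases of small rank. We determine it in every rank: it is $3$ in types $A$, $B$, $C$ and $4$ in type $D$. In types $A$ and $D$ we obtain an asymptotic formula. For example, for $n\ge4$ the unitriangular group $U_n(\Zp)$ has asymptotically $c_nX^3(\log X)^{n-4}$ twist classes of dimension at most $X$. The proof bounds the size of $p$-adic coadjoint orbits by means of arms and legs of positive roots.

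\medskip\noindent{\bf Keywords:} coadjoint orbit, the orbit method, root system, unitriangular group, twist class, representation zeta function.\\
{\bf AMS subject classification:} 17B08, 17B30, 20F18, 11M41.
\end{abstract}

\tableofcontents

\section{Introduction}

The orbit method translates questions about representations of a unipotent group into questions about its coadjoint orbits. A.A. Kirillov devised it for nilpotent Lie groups, and R.~Howe \cite{Howe} adapted it to discrete nilpotent groups. Here we use it to count representations of the groups $N(\Ou)$, where $N$ is a maximal unipotent subgroup of a Chevalley group and $\Ou$ is the ring of integers of a number field $K$. The basic example is the group $U_n(\Zp)$ of integral upper unitriangular $n\times n$ matrices.

Let $\Gamma$ be a finitely generated nilpotent group. Two irreducible complex representations of $\Gamma$ lie in the same \emph{twist class} if they differ by a one-dimensional tensor factor. A.~Lubotzky and A.~Magid \cite{LM} proved that the number $r_d(\Gamma)$ of twist classes of dimension $d$ is finite. Put
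$$R_X(\Gamma)=\sum_{d\le X}r_d(\Gamma),\qquad \zeta_\Gamma(s)=\sum_{d\ge1}r_d(\Gamma)d^{-s}.$$
The abscissa of convergence of $\zeta_\Gamma$, that is, $\limsup_{X\to\infty}\log R_X(\Gamma)/\log X$, is called the \emph{degree of representation growth} of $\Gamma$.

The general theory of these series is well developed. Their Euler factors are rational \cite{HMR}, and almost all of them satisfy functional equations \cite{Voll}, \cite{SV}. D.H.~Dung and C.~Voll \cite{DV} proved that the degree of growth is rational, but their theorem does not give its value. To our knowledge, for the groups $N(\Ou)$ the value has been available only when the Euler factors could be written down. This was done for $U_3(\Zp)$ by C.~Nunley and A.~Magid \cite{NM}. T.~Rossmann \cite{Ross} computed almost all factors for $U_n$, $n\le5$, and for unipotent groups of dimension at most $6$. A formula in arbitrary rank is not to be expected, because the classification of coadjoint orbits is a wild problem. Our aim is to find the degree of growth without such a formula.

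Our first main result, Theorem~\ref{T:degree}, says that for a classical root system of rank at least $3$
$$\text{the degree of representation growth of }N(\Ou)\text{ equals }v+1,$$
where $v$ is the largest number of neighbours of a vertex in the Dynkin diagram. Thus the degree is $3$ in types $A$, $B$, $C$ and $4$ in type $D$, whatever the rank. Our second main result, Theorem~\ref{T:asymp}, gives an asymptotic formula with a power saving in types $A$ and $D$. In particular,
$$R_X(U_n(\Ou))\sim c\,X^3(\log X)^{n-4}\quad(n\ge4),\qquad R_X(N(\Ou))\sim c\,X^4\quad\text{in type }D,$$
with $c>0$ depending on the group. We do not determine the power of the logarithm in types $B$ and $C$, and we do not treat exceptional types.

The approach comes from the paper of M.~Ignatev and A.~Petukhov \cite{IP}, who classified the coadjoint orbits of dimension at most $6$ over a field. They bound the dimension of an orbit from below by writing a maximal root of its support as the sum of an \emph{arm} and a \emph{leg}, removing this pair, and repeating. Such AL-moves go back to \cite{GLMP}. As a result, an orbit of small dimension is built from small pieces of the Dynkin diagram.

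We need a version of this bound over a $p$-adic field, valid for orbits of every size. To get it, we fix the arms and legs of all roots in advance. A sequence of AL-moves then becomes the computation of the leading monomial of one determinant, and this monomial controls the measure of the set on which the determinant is small. The essential choice is to cut each root \emph{at half of its height}. Two determinants then account for all the roots in type $A$, and at most five suffice in the other types. The resulting estimate, Theorem~\ref{T:local}, shows that the degree of growth is already attained by the two-dimensional orbits.

The choice of midpoints is inspired by V.~Strassen's degeneration of matrix multiplication by convex weights \cite{Str}. A related strategy was used for semisimple groups by A.~Aizenbud and N.~Avni \cite{AA}, who degenerate the commutator map to a graph in order to bound representation growth independently of the rank.

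The paper is organized as follows. Section~\ref{S:not} fixes the notation. In Section~\ref{S:AL} we introduce AL-systems and the depth of a linear form. In Section~\ref{S:mid} we construct the midpoint systems, which are all that is needed in type $A$. Section~\ref{S:restr} contains the local estimate in all classical types. In Section~\ref{S:dim2} we count the smallest orbits, and in Section~\ref{S:number} we prove the main results. Section~\ref{S:app} (Appendix) establishes the form of the orbit method that we use, including the case of small primes.

\section{Classical types: notation}\label{S:not}

Let $\Phi$ be one of the root systems $A_r$, $B_r$, $C_r$ with $r\ge3$, or $D_r$ with $r\ge4$. We index the basis vectors so that the height $\hgt$ is the linear function $\ep_j\mapsto j$:
\begin{align*}
A_r^+&=\{\ep_b-\ep_a,\ a<b\},&&a,b\in\{0,1,\ldots,r\},\\
B_r^+&=\{\ep_b\pm\ep_a,\ a<b\}\cup\{\ep_b\},&&a,b\in\{1,2,\ldots,r\},\\
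C_r^+&=\{\ep_b\pm\ep_a,\ a<b\}\cup\{2\ep_b\},&&a,b\in\{\tfrac12,\tfrac32,\ldots,r-\tfrac12\},\\
D_r^+&=\{\ep_b\pm\ep_a,\ a<b\},&&a,b\in\{0,1,\ldots,r-1\}.
\end{align*}
We call $b$ the \emph{top index} of the root. Let $\Psi$ be the set of positive roots of height at least $2$, and let $\Sigma$ be the set of roots of the form $\ep_i+\ep_b$, $i\le b$. A sum of two elements of $\Sigma$ is never a root.

Define a total order $\prec$ on $\Psi$. Roots are compared by height, and roots of equal height by top index. In type $D$ we put $\ep_b+\ep_0\prec\ep_b-\ep_0$. We make one exception: \emph{in types $B$ and $D$, the root $\ep_1+\ep_2$ is declared the greatest root of height $3$.}

Let $\nt$ be the Lie ring spanned by the vectors $E_\alpha$, $\alpha\in\Phi^+$, of a Chevalley basis. Its nonzero structure constants are $\pm1$ and $\pm2$. Let $\nt'$ be the span of the $E_\gamma$, $\gamma\in\Psi$. Then $\nt'=[\nt,\nt]$ over any ring in which $2$ is invertible. Let $N$ be the corresponding unipotent group scheme. For a subring $\Lambda$ of a field of characteristic zero, $N(\Lambda)$ consists of the ordered products $\prod_\alpha\exp(t_\alpha E_\alpha)$ with $t_\alpha\in\Lambda$. In type $A_r$ we have $N=U_{r+1}$.

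Let $F$ be a finite extension of $\Qp_p$ with ring of integers $\ot$, uniformizer $\pi$ and residue field $\mathbb F_q$. We normalize the absolute value and the Haar measure $\mu$ by $|\pi|=q^{-1}$ and $\mu(\ot)=1$. For a matrix $M$ over $F$ with $k$ columns, let $\|M\|$ be the largest absolute value of a minor of $M$, the empty minor $1$ included. By the Smith normal form,
\begin{equation}\label{E:norm}
\|M\|=\bigl[\ot^k:\{y\in\ot^k\mid My\text{ has entries in }\ot\}\bigr].
\end{equation}

We regard $f\in F^\Psi$ as a linear form on $\nt'(F)$ and put
$$B_f=\bigl(f([E_\alpha,E_\beta])\bigr)_{\alpha,\beta\in\Phi^+},\qquad S_f=\bigl(f([E_\alpha,E_\beta])\bigr)_{\alpha\in\Phi^+,\ \beta\in\Psi}.$$
The elementary divisors of the alternating matrix $B_f$ come in pairs. Hence
$$\|B_f\|=q^{2e(f)},\qquad\|S_f\|=q^{\sigma(f)}$$
for integers $e(f)$, $\sigma(f)$ with $0\le\sigma(f)\le2e(f)$. They depend only on $f$ modulo $\ot^\Psi$. Set
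$$z_e(F)=\int_{e(f)=e}q^{-\sigma(f)}\,d\mu(f).$$
For large $p$ this is a number of orbits. Indeed, $f$ defines a character of $\nt'(\ot)$ whose $N(\ot)$-orbit has $q^{\sigma(f)}$ elements, and any extension of it to $\nt(\ot)$ has a coadjoint orbit with $q^{2e(f)}$ elements.

For profinite groups, representations and twists are assumed to be continuous.

\begin{proposition}\label{P:orbit}
There is a positive even integer $\Delta$, depending only on $\Phi$, with the following properties.\\
\textup{a)} If $p\nmid\Delta$, then $\zeta_{N(\ot)}(s)=\sum_{e\ge0}z_e(F)q^{-es}$.\\
\textup{b)} For every $F$ there is a constant $C_F$ such that $R_X(N(\ot))\le C_F\sum_{q^e\le X}z_e(F)$ for all $X$.
\end{proposition}

Part a) is the usual form of the orbit method for twist classes, cf. \cite{Howe}, \cite{Voll}, \cite{SV}. Both parts are proved in Section~\ref{S:app}.

\section{AL-systems}\label{S:AL}

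\begin{definition}
An \emph{AL-system} is a set $\Tu$ of ordered pairs $(\alpha_j,\beta_j)$ of positive roots such that each $\gamma_j=\alpha_j+\beta_j$ is a root and, for $j\ne k$,
\begin{equation}\label{E:AL}
\alpha_j+\beta_k\notin\Phi\quad\text{or}\quad\alpha_j+\beta_k\prec\max(\gamma_j,\gamma_k).
\end{equation}
We call $\alpha_j$ an \emph{arm} and $\beta_j$ a \emph{leg} of $\gamma_j$. The roots $\gamma_j$ need not be distinct.
\end{definition}

A subset of an AL-system is an AL-system. So is the set $\Tu^t$ obtained by interchanging all arms and legs. Let $P_\Tu(f)=\det\bigl(f([E_{\alpha_j},E_{\beta_k}])\bigr)_{j,k}$. This is a polynomial in the coordinates $t_\gamma=f(E_\gamma)$. We order monomials lexicographically, starting from the $\prec$-greatest variable. The next lemma plays the role of the AL-moves of \cite[Section 5]{IP}.

\begin{lemma}\label{L:lead}
The leading term of $P_\Tu$ is $\pm2^m\prod_jt_{\gamma_j}$ for some $m\ge0$.
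\end{lemma}
\begin{proof}
Let $\gamma$ be the greatest of the $\gamma_j$. By \eqref{E:AL}, the matrix contains no variable greater than $t_\gamma$, and $t_\gamma$ occurs only in the diagonal entries with $\gamma_j=\gamma$. So, up to structure constants, the leading coefficient of $P_\Tu$ in $t_\gamma$ is the determinant obtained by removing these pairs. Now use induction.
\end{proof}

In particular, the arms of $\Tu$ are distinct, and so are the legs. Thus $P_\Tu(f)$ is, up to sign, a minor of $B_f$. For $u\in\Zp_{\ge0}^\Psi$ write $|u|=\sum_\gamma u_\gamma$ and $u(\Tu)=\sum_ju_{\gamma_j}$.

\begin{proposition}\label{P:depth}
There is a Borel map $u\colon F^\Psi\to\Zp_{\ge0}^\Psi$ such that
\begin{equation}\label{E:meas}
\mu\{f\mid u(f)=w\}\le Cq^{|w|}\quad\text{for all }w,
\end{equation}
where $C$ depends only on $\Phi$, and such that the following holds. If $p$ is odd, $u=u(f)$, and $\Tu$ is an AL-system, then\\
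\textup{a)} $u(\Tu)\le2e(f)$;\\
\textup{b)} $u(\Tu)\le\sigma(f)$ if no leg of $\Tu$ is a simple root;\\
\textup{c)} $u(\Tu)\le e(f)$ if all legs of $\Tu$ lie in $\Sigma$.\\
For $p=2$ these inequalities hold up to an additive constant depending on $F$ and $\Phi$.
\end{proposition}

We call $u(f)$ the \emph{depth} of $f$. Its construction is an ultrametric version of the classical Cartan estimate for the set on which a polynomial is small.

\begin{proof}
List the variables in increasing order as $t_1,\ldots,t_{|\Psi|}$. For each of the finitely many polynomials $P=P_\Tu$, put $P^{(|\Psi|)}=P$, and let $P^{(k-1)}$ be the leading coefficient of $P^{(k)}$ as a polynomial in $t_k$. If $a_k=\deg_{t_k}P^{(k)}$, then the leading term of $P$ is $P^{(0)}\prod_k t_k^{a_k}$.

Let $f=(f_1,\ldots,f_{|\Psi|})$. Let $Z_k\subset\overline F$ consist of $0$ and of the roots of all those polynomials $P^{(k)}(f_1,\ldots,f_{k-1},t)$ for which $P^{(k-1)}(f)\ne0$. This set depends only on $f_1,\ldots,f_{k-1}$, and its size is bounded in terms of $\Phi$. Let $\delta_k$ be the distance from $f_k$ to $Z_k$. Define
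$$u_k(f)=\lfloor\log_q\max(1,\delta_k)\rfloor.$$
This function is Borel, by continuity of roots.

If $u_k(f)=w_k$, then $|f_k-z|<q^{w_k+1}$ for some $z\in Z_k$. Two points of $F$ in such a disc are at distance at most $q^{w_k}$. So, for fixed $f_1,\ldots,f_{k-1}$, the admissible $f_k$ form a set of measure at most $|Z_k|q^{w_k}$. Fubini's theorem gives \eqref{E:meas}.

Now fix $f$. Removing the pairs with $u_{\gamma_j}=0$ does not change $u(\Tu)$, so we may assume that there are none. By Lemma~\ref{L:lead}, for $P=P_\Tu$ we then have $\delta_k\ge q^{u_k}$ whenever $a_k>0$. Factoring $P^{(k)}$ over $\overline F$, we obtain successively
$$|P^{(k)}(f)|\ge|P^{(k-1)}(f)|\,q^{a_ku_k}>0.$$
Hence $|P(f)|\ge|2^m|\,q^{u(\Tu)}$, where $m\le|\Phi^+|$. This proves a). It also proves b), since in that case $P(f)$ is a minor of $S_f$. In case c), no arm lies in $\Sigma$ and no two legs add up to a root. So the principal minor of $B_f$ on all the arms and legs equals $P(f)^2$, and c) follows.
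\end{proof}

\section{Midpoint systems}\label{S:mid}

In view of Proposition~\ref{P:depth}, we want to cover $\Psi$ by as few AL-systems as possible. Let $\gamma\in\Psi$ have height $h$ and top index $b$. Put
$$l=b-\lfloor h/2\rfloor,\qquad\alpha(\gamma)=\ep_b-\ep_l,\qquad\beta(\gamma)=\gamma-\alpha(\gamma).$$
Note that $0<l<b$.

\begin{definition}
Every $\gamma\in\Psi\setminus\Sigma$ is called \emph{regular}. A root $\gamma=\ep_i+\ep_b\in\Psi$ is called \emph{regular} if
$$b\le3i-2\ \text{ in types }B,D,\qquad b\le3i\ \text{ in type }C.$$
These conditions are equivalent to $l<i$ and $l\le i$ respectively.
\end{definition}

For regular $\gamma$, the vectors $\alpha(\gamma)$ and $\beta(\gamma)$ are positive roots of heights $\lfloor h/2\rfloor$ and $\lceil h/2\rceil$. Let $\Mo_h$ be the set of pairs $(\alpha(\gamma),\beta(\gamma))$ for the regular $\gamma$ of height $h$. Put
$$\Mo_{\rm ev}=\Mo_2\cup\Mo_4\cup\ldots,\qquad\Mo_{\rm odd}=\Mo_3\cup\Mo_5\cup\ldots$$

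\begin{lemma}\label{L:mid}
The sets $\Mo_{\rm ev}$ and $\Mo_{\rm odd}$ are AL-systems, and no leg of $\Mo_{\rm odd}$ is simple. The set $\Mo_{\rm ev}$ remains an AL-system if $\Mo_2$ is replaced by $\Mo_2^t$.
\end{lemma}
\begin{proof}
Let $\gamma\ne\gamma'$ be regular roots of heights $h\equiv h'\pmod2$, and suppose that $\delta=\alpha(\gamma)+\beta(\gamma')$ is a root. Then
\begin{equation}\label{E:mean}
\hgt\delta=(h+h')/2.
\end{equation}
This gives \eqref{E:AL} when $h\ne h'$, and it remains true after $\Mo_2$ is transposed. So it suffices to show that each $\Mo_h$ is an AL-system. Let $h=h'$, and denote the indices attached to $\gamma'$ by $b'$, $l'$. Since $\ep_b-\ep_l+\beta(\gamma')$ is a root, $\beta(\gamma')$ contains either $+\ep_l$ or $-\ep_b$.

In the first case, the vectors $\beta(\gamma')-\ep_l$ and $\beta(\gamma)-\ep_l$ are of the form $0$ or $\pm\ep_a$ and have the same height. Hence they are equal. (In type $D$ neither of them is $+\ep_0$, because the leg of a regular root never contains $+\ep_0$.) Thus $\beta(\gamma')=\beta(\gamma)$. But the leg determines $l$: this is its smaller index if the leg lies in $\Sigma$, and its top index otherwise. So $l'=l$, $b'=b$ and $\gamma'=\gamma$, a contradiction.

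In the second case, $\beta(\gamma')=\ep_{l'}-\ep_b$ and $\delta=\ep_{l'}-\ep_l$. Since $l'<b'$, we have $\delta\prec\gamma'$.

Finally, the legs of $\Mo_{\rm odd}$ have height at least $2$.
\end{proof}

In type $A$ all roots of $\Psi$ are regular. So for odd $p$, Proposition~\ref{P:depth} gives
\begin{equation}\label{E:typeA}
|u(f)|=u(\Mo_{\rm ev})+u(\Mo_{\rm odd})\le2e(f)+\sigma(f).
\end{equation}

\begin{example}
In type $A_4$ write $ab$ for $\ep_b-\ep_a$. Then
$$\Mo_{\rm ev}=\{(12,01),(23,12),(34,23),(24,02)\},\qquad\Mo_{\rm odd}=\{(23,02),(34,13)\}.$$
Up to signs, the two determinants are $t_{02}t_{24}(t_{13}t_{04}-t_{03}t_{14})$ and $t_{03}t_{14}$. Each of the six variables occurs exactly once in the product of their leading monomials.
\end{example}

\section{A restriction on the depths in the classical cases}\label{S:restr}

For $e\ge1$ put
$$\tau(e)=\begin{cases}2e&\text{in type }A,\\3e-1&\text{in types }B\text{ and }C,\\3e+\lfloor e/3\rfloor+\lfloor e/4\rfloor&\text{in type }D.\end{cases}$$

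\begin{theorem}\label{T:local}
For all $e\ge1$ we have $z_e(F)\le C(e+1)^{|\Psi|}q^{\tau(e)}$. The constant $C$ depends only on $\Phi$ if $p$ is odd, and on $\Phi$ and $F$ if $p=2$.
\end{theorem}

The theorem is a consequence of the following inequality.

\begin{proposition}\label{P:main}
Let $e(f)\ge1$. If $p$ is odd, then $|u(f)|-\sigma(f)\le\tau(e(f))$. If $p=2$, the same holds up to an additive constant depending on $F$ and $\Phi$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:local}]
Let $p$ be odd. On the set where $e(f)=e$ and $u(f)=w$, we have $q^{-\sigma(f)}\le q^{\tau(e)-|w|}$. By \eqref{E:meas}, this set contributes at most $Cq^{\tau(e)}$ to $z_e(F)$. It is empty unless $|w|\le\tau(e)+2e\le6e$, so there are at most $(6e+1)^{|\Psi|}$ contributions. For $p=2$ only the constants change.
\end{proof}

In type $A$, Proposition~\ref{P:main} is \eqref{E:typeA}. The other types have irregular roots, and for these we need two more tools. Below we assume that $p$ is odd and omit $f$ from the notation. For $p=2$ the same argument works up to additive constants, with the trivial bound $\sigma\le2e$ in place of Lemma~\ref{L:strict}.

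\subsection{Shifted systems and a strict inequality}

Let $T\subset\Sigma$ and $c\in\frac12\Zp$. Denote by $\Tu_c(T)$ the set of pairs
$$(\ep_b-\ep_l,\ \ep_i+\ep_l),\qquad l=b-i-c,\qquad\ep_i+\ep_b\in T.$$

\begin{lemma}\label{L:shift}
If, for every root of $T$, the number $l$ is an index with $i<l<b$, then $\Tu_c(T)$ is an AL-system.
\end{lemma}
\begin{proof}
Let $\gamma=\ep_i+\ep_b$ and $\gamma'=\ep_{i'}+\ep_{b'}$ be distinct roots of $T$. The sum $(\ep_b-\ep_l)+(\ep_{i'}+\ep_{l'})$ can be a root only if $l=l'$ or $l=i'$. If $l=l'$, then $b-i=b'-i'$. So $\hgt\gamma\ne\hgt\gamma'$, and the sum has height $b+i'=(\hgt\gamma+\hgt\gamma')/2$. If $l=i'$, the sum has height
$$b+l'=(i'+i+c)+(b'-i'-c)=b'+i<b'+l=\hgt\gamma'.\qedhere$$
\end{proof}

\begin{lemma}\label{L:strict}
If $e\ge1$, then $\sigma\le2e-1$.
\end{lemma}
\begin{proof}
Let $\mathfrak r=\{y\in\nt(\ot)\mid f([\nt(\ot),y])\subset\ot\}$. This is a subalgebra, by the Jacobi identity. By \eqref{E:norm}, $q^{2e}=[\nt(\ot):\mathfrak r]$ and $q^\sigma=[\mathfrak r+\nt'(\ot):\mathfrak r]$. If $\sigma=2e$, then $\mathfrak r+[\nt(\ot),\nt(\ot)]=\nt(\ot)$. As $\nt(\ot)$ is nilpotent, this forces $\mathfrak r=\nt(\ot)$ and $e=0$.
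\end{proof}

\subsection{Proof of Proposition~\ref{P:main} for types $B$, $C$ and $D$}

Any root named below that does not belong to $\Phi$, because the rank is too small, is to be ignored.

\begin{proof}[Proof for type $C$]
The irregular roots form the set $T=\{\ep_i+\ep_b\mid b\ge3i+1\}$. By Lemma~\ref{L:shift}, $\Tu'=\Tu_{1/2}(T)$ is an AL-system.

We claim that $\Tu''=\Tu_{3/2}(T)$ is one too. The hypothesis of Lemma~\ref{L:shift} fails only for the root $\ep_{1/2}+\ep_{5/2}$, whose pair is $(\ep_{5/2}-\ep_{1/2},\,2\ep_{1/2})$. Its leg gives no root when added to another arm. Its arm gives a root only with the leg of some $\gamma'=\ep_{1/2}+\ep_{b'}$, $b'\ge7/2$. That root is $\ep_{5/2}+\ep_{b'-2}$, which has the same height as $\gamma'$ and a smaller top index. This proves the claim.

Now put $\Tu=\Tu'\cup(\Tu'')^t$. To verify \eqref{E:AL} for $\Tu$, it remains to consider two kinds of sums. A leg of $\Tu'$ plus a leg of $\Tu''$ is not a root. An arm of $\Tu'$ plus an arm of $\Tu''$, if it is a root, lies outside $\Sigma$. Its height is then at most the larger of the two top indices, and hence less than $\max(\hgt\gamma,\hgt\gamma')$ for the corresponding $\gamma,\gamma'\in T$. So $\Tu$ is an AL-system.

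Each root of $T$ occurs in $\Tu$ twice, and no leg of $\Tu$ is simple. By Proposition~\ref{P:depth},
\begin{equation}\label{E:BC}
|u|=u(\Mo_{\rm ev})+u(\Mo_{\rm odd})+\tfrac12u(\Tu)\le2e+\sigma+\tfrac12\sigma.
\end{equation}
By Lemma~\ref{L:strict}, the integer $|u|-\sigma$ is less than $3e$.
\end{proof}

\begin{proof}[Proof for type $B$]
We first add the irregular root $\ep_1+\ep_2$ to the even system. Put
$$\Mo'=\Mo_2^t\cup\{(\ep_2,\ep_1)\}\cup\Mo_4\cup\Mo_6\cup\ldots$$
By Lemma~\ref{L:mid}, we only have to compare the new pair with the pair $(\alpha,\beta)$ of a root $\gamma$ of height $2k$. The vector $\alpha+\ep_1$ has height $k+1<\max(3,2k)$. The vector $\ep_2+\beta$ has height $k+2$, which is less than $2k$ for $k\ge3$. For $k=2$ it is a root only if $\beta=\ep_4-\ep_2$, and then $\ep_2+\beta=\ep_4\prec\ep_6-\ep_2=\gamma$. For $k=1$ we have $\beta\ne\ep_1$ because of the transposition, so the only possible root is $\ep_3\prec\ep_1+\ep_2$. Thus $\Mo'$ is an AL-system.

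The remaining irregular roots form the set $T=\{\ep_i+\ep_b\mid b\ge3i-1,\ b\ge3\}$. By Lemma~\ref{L:shift}, $\Tu'=\Tu_0(T)$ is an AL-system. For $c=1$ the hypothesis of that lemma fails only for $\ep_1+\ep_3$ and $\ep_2+\ep_5$. Put
$$\Tu''=\Tu_1\bigl(T\setminus\{\ep_1+\ep_3,\ \ep_2+\ep_5\}\bigr)\cup\{(\ep_3,\ep_1),(\ep_5,\ep_2)\}.$$
A short arm plus a long leg is not a root. The long arm of $\gamma=\ep_i+\ep_b$ plus a short leg can only give the root $\ep_b\prec\gamma$. The two short pairs give $\ep_3+\ep_2$ and $\ep_5+\ep_1$, which are lower than $\ep_2+\ep_5$. Hence $\Tu''$ is an AL-system.

The argument used in type $C$ shows that $\Tu=\Tu'\cup(\Tu'')^t$ is an AL-system, and again none of its legs is simple. So \eqref{E:BC} holds with $\Mo'$ in place of $\Mo_{\rm ev}$, and Lemma~\ref{L:strict} finishes the proof.
\end{proof}

\begin{proof}[Proof for type $D$]
This time we add $\ep_1+\ep_2$ to the odd system. Put
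$$\Mo'=\Mo_{\rm odd}\cup\{(\ep_1-\ep_0,\ \ep_2+\ep_0)\}.$$
The new arm and leg have heights $1$ and $2$, so \eqref{E:mean} settles the comparison with the pairs from $\Mo_h$, $h\ge5$. The new arm is not an arm of $\Mo_3$, and the new leg is not a leg of $\Mo_3$. So a comparison with $\Mo_3$ can produce only roots of height $3$ other than $\ep_1+\ep_2$, and these precede $\ep_1+\ep_2$. Thus $\Mo'$ is an AL-system without simple legs.

Let $T$ consist of the irregular roots other than $\ep_1+\ep_2$, $\ep_1+\ep_3$ and $\ep_2+\ep_5$. Each $\ep_i+\ep_b\in T$ satisfies $b\ge2i+2$. So $\Tu_1(T)$ is an AL-system by Lemma~\ref{L:shift}, and its legs lie in $\Sigma$. For the two roots that are left, take
\begin{gather*}
\{(\ep_3-\ep_0,\ \ep_1+\ep_0),\ (\ep_3-\ep_2,\ \ep_1+\ep_2),\ (\ep_1-\ep_0,\ \ep_3+\ep_0)\},\\
\{(\ep_5-\ep_l,\ \ep_2+\ep_l)\mid l=0,1,3,4\}.
\end{gather*}
In each of these two sets, an arm and a leg from different pairs never add up to a root. By Proposition~\ref{P:depth}c), $3u_{\ep_1+\ep_3}\le e$ and $4u_{\ep_2+\ep_5}\le e$. Therefore
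\begin{align*}
|u|&=u(\Mo_{\rm ev})+u(\Mo')+u(\Tu_1(T))+u_{\ep_1+\ep_3}+u_{\ep_2+\ep_5}\\
&\le2e+\sigma+e+\lfloor e/3\rfloor+\lfloor e/4\rfloor.\qedhere
\end{align*}
\end{proof}

\section{Orbits of dimension 2}\label{S:dim2}

We now count the smallest orbits. Over a field they are classified in \cite[Section 6]{IP}. We need them only up to twisting, and we include the short argument. Let $v_\alpha$ be the number of neighbours of a simple root $\alpha$ in the Dynkin diagram, and let $v=\max_\alpha v_\alpha$. Thus $v=3$ in type $D$ and $v=2$ otherwise.

\begin{proposition}\label{P:z1}
Let $p$ be odd. Then $z_1(F)\ge q^v-1$. In types $A$ and $D$,
$$z_1(F)=\sum_{\alpha\text{ simple}}(q^{v_\alpha}-1)-(r-1)(q-1).$$
\end{proposition}
\begin{proof}
Every coordinate of $f$ is a unit multiple of an entry of $B_f$. So $e(f)=1$ if and only if $\pi f$ is integral and its reduction $\bar f\in\mathbb F_q^\Psi$ has $\operatorname{rk}B_{\bar f}=2$. Identify the roots of height $2$ with the edges of the Dynkin diagram. If $\bar f\ne0$ is supported on the edges at one vertex, then $\operatorname{rk}B_{\bar f}=2$ and $\sigma(f)=0$. This gives the inequality.

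Let $\Phi$ be simply laced, with $(\alpha,\alpha)=2$, and let $\operatorname{rk}B_{\bar f}=2$. Suppose that $\bar f(E_\gamma)\ne0$. There are $2(\hgt\gamma-1)$ positive roots $\alpha$ with $\gamma-\alpha\in\Phi^+$. If $\alpha,\alpha'$ are two of them and $\alpha'\ne\alpha,\gamma-\alpha$, then $(\alpha',\alpha)=1-(\alpha',\gamma-\alpha)\ge0$, so $\alpha+\alpha'$ is not a root. Hence the principal submatrix of $B_{\bar f}$ on these roots is invertible, and $\hgt\gamma=2$.

The diagram is a tree, so two disjoint edges in the support of $\bar f$ would give a nonzero $4\times4$ Pfaffian. Thus all edges of the support share a vertex. In the sum over vertices, the $(r-1)(q-1)$ forms supported on a single edge are counted twice, and the others once.
\end{proof}

\section{The number of twist classes for unipotent arithmetic groups}\label{S:number}

Let $\Gamma=N(\Ou)$. By \cite[Theorem 6.6]{LM}, every finite-dimensional irreducible complex representation of a finitely generated nilpotent group is a twist of one with finite image. If two representations with finite image differ by a twist, then the twisting character has finite order. A subgroup of finite index in $\Gamma$ contains $\exp(k\Ou E_\alpha)$ for some $k\ge1$ and all $\alpha$, so it contains a congruence subgroup. Hence the profinite completion of $\Gamma$ is $\prod_\pt N(\Ou_\pt)$, and we obtain the Euler product (cf. \cite{SV})
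\begin{equation}\label{E:euler}
\zeta_\Gamma(s)=\prod_\pt\zeta_{N(\Ou_\pt)}(s).
\end{equation}
We write $q$ for the norm of $\pt$, and we call $\pt$ \emph{good} if $\pt\nmid\Delta$. The following theorem is our first main result.

\begin{theorem}\label{T:degree}
For every number field $K$, the degree of representation growth of $N(\Ou)$ is $3$ in types $A_r$, $B_r$, $C_r$ with $r\ge3$, and $4$ in type $D_r$ with $r\ge4$.
\end{theorem}
\begin{proof}
In every type, $\tau(e)\le(v+1)e-1$ for $e\ge1$. Let $s=v+1+\eta$ with $\eta>0$. By Proposition~\ref{P:orbit}a) and Theorem~\ref{T:local}, a good factor of \eqref{E:euler} is at most
$$1+C\sum_{e\ge1}(e+1)^{|\Psi|}q^{-1-e\eta}=1+O(q^{-1-\eta}),$$
uniformly in $\pt$. The finitely many other factors converge by Proposition~\ref{P:orbit}b) and Theorem~\ref{T:local}. So $\zeta_\Gamma(s)$ converges.

At $s=v+1$, a good factor is at least $1+1/(2q)$ by Proposition~\ref{P:z1}. Since $\sum_\pt1/q$ diverges, so does $\zeta_\Gamma(v+1)$.
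\end{proof}

Our second main result is a sharper statement in the simply laced cases. Let $k$ be the number of simple roots with $v_\alpha=v$, so that $k=r-2$ in type $A_r$ and $k=1$ in type $D_r$. Let $\zeta_K$ be the Dedekind zeta function, and $\varrho_K$ its residue at $1$.

\begin{theorem}\label{T:asymp}
Let $\Phi=A_r$, $r\ge3$, or $\Phi=D_r$, $r\ge4$. Then
$$\zeta_\Gamma(s)=\zeta_K(s-v)^kH(s),$$
where the Dirichlet series $H$ converges absolutely for $\operatorname{Re}s>v+\frac34$, and $H(v+1)>0$. For some $\eta>0$,
$$R_X(\Gamma)=X^{v+1}P(\log X)+O(X^{v+1-\eta}),$$
where $P$ is a polynomial of degree $k-1$ with leading coefficient $\dfrac{\varrho_K^k\,H(v+1)}{(v+1)(k-1)!}$.
\end{theorem}
\begin{proof}
For good $\pt$, write $(1-q^{v-s})^k\zeta_{N(\Ou_\pt)}(s)=1+\sum_{e\ge1}h_eq^{-es}$. Proposition~\ref{P:z1} gives $z_1=kq^v+O(q^{v-1})$, so $h_1=O(q^{v-1})$. With the convention $\tau(0)=0$, we have $\tau(e)\ge\tau(e-1)+v$. So Theorem~\ref{T:local} gives $h_e=O\bigl((e+1)^{|\Psi|}q^{\tau(e)}\bigr)$. Moreover,
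$$\tau(e)+1\le(v+\tfrac34)e\quad\text{for }e\ge2.$$
This is clear in type $A$. In type $D$ it follows from $\tau(e)\le43e/12$ for $e\ge6$, and from the values $\tau(e)=6,10,14,17$ for $e=2,3,4,5$.

Hence, for $\operatorname{Re}s=v+\frac34+\eta$ with $\eta>0$, we have $\sum_{e\ge1}|h_eq^{-es}|=O(q^{-1-\eta})$, uniformly in $\pt$. The other factors converge absolutely in the same half-plane, by Proposition~\ref{P:orbit}b) and Theorem~\ref{T:local}. This proves the absolute convergence of $H$. All its Euler factors are positive at $v+1$, so $H(v+1)>0$.

It is classical that the sum of the first $X$ coefficients of $\zeta_K(s)^k$ equals $XP_0(\log X)+O(X^{1-\eta})$ for some $\eta>0$, where $P_0$ has degree $k-1$ and leading coefficient $\varrho_K^k/(k-1)!$. (For $k=1$ this is Weber's count of ideals, and the hyperbola method gives the general case.) We may take $\eta<\frac14$. Partial summation gives the corresponding formula for $\zeta_K(s-v)^k$, with error $O(X^{v+1-\eta})$ and leading coefficient divided by $v+1$. Convolving it with the coefficients of $H$ yields the result.
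\end{proof}

\begin{example}
i) Let $\Gamma=U_n(\Zp)$, $n\ge4$. Then
$$r_d(\Gamma)=d^{2+o(1)}\quad\text{as }d\to\infty.$$
Indeed, Proposition~\ref{P:orbit} and Theorem~\ref{T:local} give $r_{p^e}\le(e+1)^Cp^{2e}$ for all $p$ and $e$, with $C$ depending only on $n$. The upper bound now follows from \eqref{E:euler} and the divisor bound.

For the lower bound, note that $\Gamma$ maps onto the quotient of $U_4(\Zp)$ by its centre. This quotient has the form $\Zp^4\rtimes\Zp$, and its derived subgroup $\Zp^2$ is central. Take a character of $\Zp^2$ of order $d$. Any extension of it to $\Zp^4$ has an orbit of size $d$, so it lies under an irreducible representation of dimension $d$. Twisting does not change the character of $\Zp^2$. Hence $r_d\ge d^2\prod_{p\mid d}(1-p^{-2})\ge d^2/\zeta(2)$.

ii) In type $A_3$, put $q^a=\max(1,|t_{02}|,|t_{13}|)$ and $q^c=\max(1,|t_{03}|)$. Then $e(f)=c+\max(a,c)$ and $\sigma(f)=2c$. So a good Euler factor of $U_4(\Ou)$ equals
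$$\frac{(1-q^{-s})(1-q^{-2s})}{(1-q^{2-s})(1-q^{1-2s})}.$$
The product has a simple pole at $s=3$, in agreement with Theorem~\ref{T:asymp}.
\end{example}

\section{Appendix: The orbit method at an arbitrary prime}\label{S:app}

Here we prove Proposition~\ref{P:orbit}. We compare the number of solutions of commutator equations in the group and in the Lie algebra, which avoids any special treatment of $p=2$. Write $(x,y)=xyx^{-1}y^{-1}$, and let $\kappa$ be the nilpotency class of $\nt$. The first lemma is the standard construction of a symplectic expansion (cf. \cite{Mas}), with control of denominators.

\begin{lemma}\label{L:lin}
There is an integer $\Delta\ge1$, depending only on $\kappa$, with the following property. For every $g\ge1$ there are Lie polynomials $U_i$, $V_i$ in $X_0,Y_0,\ldots,X_g,Y_g$ such that
$$\log\prod_{i=0}^g(\exp X_i,\exp Y_i)=\sum_{i=0}^g[U_i,V_i]$$
in every Lie $\Qp$-algebra of class at most $\kappa$, and $\Delta(U_i-X_i)$, $\Delta(V_i-Y_i)$ are integral combinations of brackets of length at least $2$.
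\end{lemma}
\begin{proof}
In a product of the series $\exp(\pm X_i)$ and $\exp(\pm Y_i)$, the coefficients of words of length at most $\kappa$ lie in $\frac1{\kappa!}\Zp$. By the Dynkin--Specht--Wever lemma, the left-hand side is therefore a combination of brackets with denominators bounded in terms of $\kappa$ alone.

Start with $U_i=X_i$, $V_i=Y_i$. The two sides then agree in degrees at most $2$. Suppose that they agree in degrees less than $j$, where $j\ge3$. Every bracket is an integral combination of right-normed brackets. So the difference in degree $j$ can be written as $\sum_i([a_i,Y_i]+[X_i,b_i])$ without new denominators. Replacing $U_i,V_i$ by $U_i+a_i,V_i+b_i$ removes it. There are fewer than $\kappa$ such steps, and each one at worst squares the common denominator.
\end{proof}

The second lemma is a variant of the Frobenius formula.

\begin{lemma}\label{L:frob}
Let $Q$ be a finite group and $Q^\flat$ a subgroup containing $[Q,Q]$. Choose $y_0\in Q^\flat$ and $x_0,x_1,y_1,\ldots,x_g,y_g\in Q$ uniformly and independently. Then
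$$|Q^\flat|\cdot\operatorname{Prob}\Bigl(\prod_{i=0}^g(x_i,y_i)=1\Bigr)=\sum_{[\chi]}\chi(1)^{-2g},$$
where the sum is over irreducible characters up to twisting by characters of $Q/Q^\flat$.
\end{lemma}
\begin{proof}
Let $\rho$ afford $\chi$, and let $t_\chi=\langle\chi,\chi\rangle_{Q^\flat}$. By Frobenius reciprocity, $t_\chi$ is the number of characters of $Q/Q^\flat$ that fix $\chi$. So the class $[\chi]$ has $[Q:Q^\flat]/t_\chi$ elements. By Schur's lemma, the average of $\rho((x_0,y_0))$ is the scalar $t_\chi/\chi(1)^2$, and the average of $\rho((x_i,y_i))$ for $i\ge1$ is $1/\chi(1)^2$. By Fourier inversion, the probability equals $|Q|^{-1}\sum_\chi t_\chi\chi(1)^{-2g}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:orbit}]
Replace $\Delta$ by an even multiple that also clears the denominators of the Campbell--Hausdorff series up to degree $\kappa$. Put $L=\Delta\nt(\ot)$ and $L^\flat=\Delta\nt'(\ot)$. Every bracket of two or more elements of $L$ lies in $\Delta L^\flat$. Hence $G=\exp L$ is a group, $G^\flat=\exp L^\flat$ is a subgroup containing $[G,G]$, and the group law descends to the finite set $Q_m=L/p^mL$ for every $m$. By induction on height, $G$ consists of the ordered products $\prod\exp(t_\alpha E_\alpha)$ with $t_\alpha\in\Delta\ot$. So $G$ is open in $N(\ot)$, and equals $N(\ot)$ if $p\nmid\Delta$.

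Let $Q_m^\flat$ be the image of $L^\flat$ in $Q_m$. The substitution $(X_i,Y_i)\mapsto(U_i,V_i)$ is well defined modulo $p^mL$ and preserves the condition $Y_0\in L^\flat$. It is unitriangular with respect to height, hence bijective. So the left-hand side of Lemma~\ref{L:frob} for $Q=Q_m$ equals
$$|Q_m^\flat|\cdot\operatorname{Prob}\Bigl(\sum_{i=0}^g[X_i,Y_i]\in p^mL\Bigr),$$
where $Y_0$ is uniform in $L^\flat$ and the other variables are uniform in $L$.

Fix an additive character $\psi$ of $F$ that is trivial on $\ot$ but not on $\pi^{-1}\ot$. The characters of the additive group $Q_m^\flat$ are $\Delta z\mapsto\psi(f(z))$, with $f\in(p^{-m}\ot/\ot)^\Psi$. By \eqref{E:norm}, the average of such a character at $[X_i,Y_i]$ is $\|B_{\Delta f}\|^{-1}$ for $i\ge1$ and $\|S_{\Delta f}\|^{-1}$ for $i=0$. Therefore
$$\sum_{[\chi]}\chi(1)^{-s}=\sum_{f\in(p^{-m}\ot/\ot)^\Psi}q^{-\sigma(\Delta f)}\,q^{-e(\Delta f)s}$$
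for $s=2,4,6,\ldots$ Both sides are finite Dirichlet series, so they have the same coefficients.

If two characters of $Q_m$ differ by a twist on $G$, then the twist factors through $Q_m$. So we may let $m\to\infty$ and substitute $f$ for $\Delta f$. We find that the irreducible representations of $G$, counted up to twisting by characters of $G/G^\flat$, have the Dirichlet series
\begin{equation}\label{E:flat}
|\Delta|^{-|\Psi|}\sum_{e\ge0}z_e(F)q^{-es}.
\end{equation}

Part a). If $p\nmid\Delta$, then $G=N(\ot)$ and $z_0(F)=1$. Thus all linear characters of $G$ are trivial on $G^\flat$, and \eqref{E:flat} is $\zeta_{N(\ot)}(s)$.

Part b). The simple root coordinates give a homomorphism $N(\ot)\to\ot^r$ that identifies $G/G^\flat$ with $\Delta\ot^r$. So every character of $G/G^\flat$ extends to $N(\ot)$. Choose a representative $\theta$ in each class counted by \eqref{E:flat}. After a twist, any irreducible representation of $N(\ot)$ of dimension at most $X$ lies over some $\theta$ with $\dim\theta\le X$. By Frobenius reciprocity, at most $[N(\ot):G]$ irreducible representations lie over a given $\theta$. Hence we can take $C_F=[N(\ot):G]\,|\Delta|^{-|\Psi|}$.
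\end{proof}

\end{document}
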